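# The Scheme Structure of Quot Schemes for Kleinian Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbifold Quot schemes of a finite subgroup $\Gamma\subset\mathrm{SL}(2,\mathbb C)$ are known to become Nakajima quiver varieties once their nilpotents are discarded. We compute their nilradicals and their completed local rings. For every group, index set and dimension vector, we then determine exactly at which points they are reduced. They need not be reduced, even generically, and a question of Craw has a negative answer.

## 1 Introduction

Fix a nontrivial finite subgroup $\Gamma\subset \mathrm{SL}(2,\mathbb C)$ acting on $R=\mathbb C[x,y]$. Write $\rho_0,\dots,\rho_r$ for its irreducible representations, with $\rho_0$ trivial and $\delta_i=\dim\rho_i$. Let $B$ be the preprojective algebra of the McKay graph. For non-empty $I\subseteq\{0,\dots,r\}$, the cornered algebra $B_I=e_IBe_I$ acts on $R_I=\bigoplus_{i\in I}\operatorname{Hom}_\Gamma(\rho_i,R)$.

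Craw, Gammelgaard, Gyenge and Szendrői [6] introduced the scheme $\operatorname{Quot}_I^{n_I}=\operatorname{Quot}_I^{n_I}([\mathbb C^2/\Gamma])$ of quotients of $R_I$ with dimension vector $n_I\in\mathbb N^I$. Their Theorem 1.1 identifies its underlying *reduced* scheme with a quiver variety $\mathfrak M_{\theta_I}(1,v)$, which is irreducible and normal with symplectic singularities. A gap in the proof is addressed in [1, 5].

These results leave the scheme structure open. Craw [4, Question 6.6] asked whether $\operatorname{Quot}_I^{n\delta_I}$ is reduced, and Bertsch and Gammelgaard [1] raised the corresponding question for general cornered moduli spaces. For $I=\{0\}$, where the Quot scheme is $\operatorname{Hilb}^n(\mathbb C^2/\Gamma)$, Craw and Yamagishi [7] proved reducedness for $n\le7$.

This paper has three aims: to find the equations of the quiver variety inside the Quot scheme, to describe the Quot scheme locally, and to decide in every case whether the two agree.

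Let $C$ be the Cartan matrix of the McKay graph, let $\alpha_i\in\mathbb Z^{r+1}$ be the coordinate vectors, and put $q(v)=\frac12v^TCv$. The complement $K$ of $I$ is a disjoint union of ADE diagrams, and we view $w\in\mathbb N^K$ as the dominant weight $\sum w_k\omega_k$. Put $w(v)=(\alpha_0-Cv)|_K$, and define the finite set
$$\mathcal S(n_I)=\{v\in\mathbb Z^{r+1}\mid v|_I=n_I,\ q(v)\le v_0,\ w(v)\ge0\}.$$
For a closed point $P\in\operatorname{Quot}_I^{n_I}$, let $J_P\subseteq R$ be the largest $\Gamma$-invariant ideal such that $\bigoplus_{i\in I}\operatorname{Hom}_\Gamma(\rho_i,J_P)$ is the kernel of $P$. It has finite colength, because $\Gamma$ acts freely away from the origin. Let $v(P)$ be the vector of multiplicities of $R/J_P$.

Call a vertex $i$ *special* if $\delta_i=1$. Call a connected component $\Delta$ of $K$ *unrestricted* if it is a single vertex, or $\Gamma$ is cyclic, or $\Delta$ is the complement of one special vertex in the McKay graph. A weight $w\in\mathbb N^K$ is *admissible* if it is zero, or is supported on one unrestricted component, or is supported on one restricted component $\Delta$ and appears in the following table.

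| $\Delta$ | type of $\Gamma$ | weights |
|---|---|---|
| $A_\ell$ | $D$ or $E$ | $\omega_1,\ \omega_\ell,\ \omega_1+\omega_\ell$ |
| $D_\ell$ | $D$ | $\omega_{\ell-1},\ \omega_\ell$; $\omega_k$ for even $k\le\ell-2$; $\omega_{\ell-1}+\omega_\ell$ if $\ell$ is odd; $2\omega_{\ell-1},\ 2\omega_\ell$ if $\ell$ is even |
| $D_\ell$ containing a special vertex | $E$ | $\omega_1,\ \omega_2,\ 2\omega_1$ |
| any other $D_\ell$, $E_6$, $E_7$ | $E$ | the highest root |

Vertices of $\Delta$ are labelled as in [2]. In the second row with $\ell=4$, vertex $1$ is the non-special leaf.

**Theorem 1.1.** *Let $I$ be non-empty and let $n_I\in\mathbb N^I$. Then:*

1) *the nilradical of $\operatorname{Quot}_I^{n_I}$ is generated by the traces on the tautological bundle of the elements of $B_I\cap[B,B]$;*

2) *the map $P\mapsto v(P)$ has image $\mathcal S(n_I)$, and for $v=v(P)$ we have*
$$\widehat{\mathcal O}_{\operatorname{Quot}_I^{n_I},P}\cong\widehat{\mathcal O}_{Y(w(v)),0}[[t_1,\dots,t_d]],\qquad d=2v_0-2q(v),$$
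*where $Y(w)$ is the affine cone defined in Section 3.2;*

3) *$\operatorname{Quot}_I^{n_I}$ is reduced at $P$ if and only if $w(v(P))$ is admissible.*

*In particular, a non-empty $\operatorname{Quot}_I^{n_I}$ is isomorphic as a scheme to the quiver variety of* [6] *if and only if $w(v)$ is admissible for every $v\in\mathcal S(n_I)$. It is generically reduced if and only if $w(v)$ is admissible for some $v\in\mathcal S(n_I)$.*

**Corollary 1.2.** *The schemes $\operatorname{Quot}_I^{n_I}$ are reduced for all $n_I$ if and only if one of the following holds:*

- *$I$ omits at most one vertex;*
- *$I$ is a single special vertex;*
- *$\Gamma$ is cyclic and $I$ is an arc of the McKay graph.*

*For every other $I$ and for $n\ge1$, the scheme $\operatorname{Quot}_I^{n\delta_I}$ is reduced if and only if $0\in I$ and either $n=1$, or $n=2$ and $K$ has type $A_2$.*

**Remark 1.3.**

1. The second case includes $\operatorname{Hilb}^n(\mathbb C^2/\Gamma)$ and all the classical Quot schemes of [6, Theorem 1.1(2)].

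2. A counterexample to Craw's question can be checked by hand. Take $\Gamma=\mathbb Z/4$, $I=\{1,3\}$ and $n_I=(1,1)$, so that $R_I$ consists of the odd polynomials. Then $xy$ acts on the two tautological line bundles by functions $z_1,z_3$. These agree at closed points, since otherwise $x^2$, $y^2$ and hence $(xy)^2$ would act as zero. Now consider the quotient over $\mathbb C[t]/(t^2)$ with basis $x,y$ in which $x^2y=tx$ and all other monomials of degree at least $3$ vanish. It has $z_1-z_3=\pm t$. Thus the reducedness of $\operatorname{Quot}_I^{n\delta_I}$, quoted from an earlier preprint in the introduction of [5], fails for general $I$.

3. Generic multiplicities are unbounded. Take $\Gamma=\mathbb Z/4s$, let $I$ be the set of even vertices, and put $v=(s-1)\delta+\sum_{4\mid i}\alpha_i$. Then $d=0$ and $w(v)=(1,\dots,1)$. The Quot scheme is therefore $\operatorname{Spec}\mathbb C[x_1,\dots,x_{2s}]/(x_1^2,\dots,x_{2s}^2,\sum x_i)$, which has length $\binom{2s}{s}$.

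The local models $Y(w)$ are subschemes of schemes introduced by Lusztig [14] and compared with quiver varieties in [14, 15]. To reach them, we adapt the transversal slices of Nakajima [17] and Crawley-Boevey [10]. A flat family of cornered modules need not extend flatly over the missing vertices, so we construct the slice with coefficients in arbitrary finitely generated modules.

Section 2 contains the algebraic preliminaries, and Section 3 computes the nilradical of Lusztig's schemes. Section 4 proves the slice theorem. Section 5 classifies the reduced local models and deduces the results above.

**Conventions.** Schemes are over $\mathbb C$ and carry their natural scheme structure. Paths compose from right to left, and $\equiv$ denotes equality modulo the linear span of commutators. The order $\le$ is componentwise. We write $w'\preceq w$, and say that $w$ dominates $w'$, if $w-w'=Cu$ for some $u\in\mathbb N^K$. The symbols $C$ and $q$ refer to whichever graph is under discussion.

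## 2 Preliminaries

### 2.1 Preprojective algebras

For a finite graph $G$ without loops, let $F_G$ be the path algebra of its doubled quiver, graded by length. Choose signs with $\epsilon(a^*)=-\epsilon(a)$, and put
$$\mu^G=\sum_a\epsilon(a)aa^*,\qquad \Pi_G=F_G/(\mu^G).$$
For a full subgraph $G'$, the algebra $F_{G'}$ is both a subalgebra and a quotient of $F_G$. We denote the quotient map by $c\mapsto\bar c$. We use the index $\Gamma$ for the McKay graph, so $B=\Pi_\Gamma$.

A *framing* of $G$ adds a vertex $\infty$ and finitely many edges joining it to $G$. We write $b$ for the arrows leaving $\infty$ and take $\epsilon(b)=1$. With $F$ the resulting path algebra, put
$$\mu=\mu^G+\sum_b bb^*,\qquad\Lambda=F/(\mu).$$
No relation is imposed at $\infty$.

We use three standard facts.

**(A)** Choose idempotents $f_i\in\mathbb C\Gamma$ with $\mathbb C\Gamma f_i\cong\rho_i$, and let $f=\sum f_i$. By [11, Section 3], there is a graded isomorphism $F_\Gamma\cong f(\mathbb C\langle x,y\rangle*\Gamma)f$ with $e_i\mapsto f_i$ and $e_i\mu^\Gamma\mapsto\delta_if_i[x,y]$. It makes $B$ Morita equivalent to $R*\Gamma$. Hence $B$ has centre $R^\Gamma$, and $R^\Gamma\cong e_iBe_i$ for special $i$. The ring $R^\Gamma$ has generators of degrees $4,2r-4,2r-2$ in type $D_r$. Its lowest positive degree is $6,8,12$ in types $E_6,E_7,E_8$ respectively.

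**(B)** A vector $v\in\mathbb Z^{r+1}$ is the multiplicity vector of $R/J$ for some $\Gamma$-invariant ideal $J$ if and only if $q(v)\le v_0$. This combines [6, Proposition 5.2] and [16, Theorem 10.2] with the list of weights of the basic representation [13, Section 12.6].

**(C)** Let $\Delta$ be a connected ADE diagram with Coxeter number $h$, and define $m^*$ by $\omega_{m^*}=-w_0\omega_m$, where $w_0$ is the longest Weyl group element. Then $\Pi_\Delta e_m$ has top degree $h-2$, and its socle is simple and lies in that degree at vertex $m^*$. Up to degree $h-2$, the matrices $H_d=(\dim e_k(\Pi_\Delta)_de_m)$ are given by $H_{-1}=0$, $H_0=1$ and $H_{d+1}=(2-C)H_d-H_{d-1}$; see [3, 15]. In particular, $e_m\Pi_\Delta e_m=\mathbb Ce_m$ when $m$ is an end of $A_\ell$, while $e_m\Pi_\Delta e_m$ is nonzero in degree $d$ in the following cases:
$$\begin{array}{c|ccccc}\Delta&A_\ell&D_\ell&D_\ell&E_6&E_7\\\hline m&2,\dots,\ell-1&1&\ell-1,\ \ell&1,\ 6&7\\ d&2&2\ell-4&4&6&8\end{array}\tag{2.1}$$

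### 2.2 Lifts of central elements

Define the graded vector space
$$\mathcal C_G=\Big\{c\in\bigoplus_ie_iF_Ge_i\ \Big|\ c\mu^G\equiv0\Big\}.$$
It contains $1$, and it is the direct sum of the corresponding spaces for the connected components of $G$. For a full subgraph $G'$, the map $c\mapsto\bar c$ sends $\mathcal C_G$ to $\mathcal C_{G'}$.

**Lemma 2.1.**

1) *Every $c\in\mathcal C_G$ has central image in $\Pi_G$.*

2) *For $\varphi\in R^\Gamma$, let $\tilde\varphi\in\mathbb C\langle x,y\rangle$ be its symmetrisation. Then $c(\varphi)=f\tilde\varphi$ lies in $\mathcal C_\Gamma$ and lifts $\varphi$.*

3) *If $\Gamma$ is not cyclic, then $\mathcal C_\Gamma$ is spanned by $1$ in degrees at most $2$.*

*Proof.* (1) The function $\operatorname{tr}(c\mu^G)$ vanishes on every representation space. Its derivative at a $\Pi_G$-module $X$ in the direction $\xi$ is $\sum_a\epsilon(a)\operatorname{tr}([c(X),X_a]\xi_{a^*})$. Hence $c$ commutes with every arrow on $X$. Apply this to the truncations $\Pi_G/(\Pi_G)_{\ge N}$.

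(2) The element $\tilde\varphi$ is a linear combination of powers of linear forms $\lambda$. Writing $[x,y]=[\lambda,\lambda']$ gives $\lambda^n[x,y]=[\lambda,\lambda^n\lambda']$, so $\tilde\varphi[x,y]\equiv0$. Since $\tilde\varphi[x,y]$ commutes with $\Gamma$, we also have
$$\tilde\varphi[x,y]\equiv\sum_i\delta_if_i\tilde\varphi[x,y]=c(\varphi)\mu^\Gamma.$$
The claim follows because the quotient by commutators is Morita invariant.

(3) Degree $0$ is covered by (1), and there are no cycles of length $1$. Let $c=\sum\lambda_a\epsilon(a)aa^*\in\mathcal C_\Gamma$. The McKay graph is a tree. Comparing coefficients of cyclic words in $c\mu^\Gamma$ gives $\lambda_a+\lambda_{a^*}=0$, and $\lambda_a+\lambda_{a'}=0$ for distinct arrows with the same head. So $\lambda_a=0$ at a branch vertex, and then everywhere by connectedness. ∎

**Lemma 2.2.** *If $\Delta$ is unrestricted, then $\mathcal C_\Gamma\to\mathcal C_\Delta$ is surjective.*

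*Proof.* For a single vertex, $\mathcal C_\Delta$ is spanned by $1$. For the other cases, we first show that $\mathcal C_G\to\mathcal C_{G\setminus o}$ is surjective whenever the vertex $o$ satisfies $e_o\Pi_Ge_o\cap[\Pi_G,\Pi_G]=0$.

Let $c\in\mathcal C_{G\setminus o}$. Then $c\mu^G\equiv z$ for some $z\in e_oF_Ge_o$. The hypothesis forces $z=0$ in $\Pi_G$, so $z=\sum p\mu^Gp'$ with $p\in e_oF_Ge_i$ and $p'\in e_iF_Ge_o$ for various $i$. Thus $c-\sum p'p$ lies in $\mathcal C_G$, and it maps to $c$.

The hypothesis holds for a special vertex of the McKay graph, because the trace of $\varphi e_o$ on the module of a free orbit is the value of $\varphi$ on that orbit. It holds for an end of $A_\ell$ by (C), using the trace on the vertex simple module. Each remaining unrestricted component is reached by a sequence of such deletions. ∎

## 3 Lusztig's schemes

### 3.1 Points and realisations

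Let $W$ be a $K$-graded vector space of dimension $w\in\mathbb N^K$. For a commutative algebra $T$, a $T$-point of Lusztig's scheme $Z(w)$ is a $\mathbb C^K$-bimodule map $\pi\colon F_K\to\operatorname{End}(W)\otimes T$ such that
$$\pi(p\mu^Kp')+\pi(p)\pi(p')=0\qquad\text{for all paths }p,p'.\tag{3.1}$$
Give the entries of $\pi(p)$ degree $\deg p+2$. Then $Z(w)$ is an affine cone. Its tangent space at $0$ consists of the bimodule maps $\Pi_K\to\operatorname{End}(W)$, so $Z(w)$ has finite type.

A *realisation* of $\pi$ is an $F_K\otimes T$-module $U$, finitely generated over $T$, with $K$-graded $T$-linear maps $\mathsf i\colon W\otimes T\to U$ and $\mathsf j\colon U\to W\otimes T$ such that
$$\nu:=\mu^K+\mathsf i\mathsf j=0,\qquad\pi(p)=\mathsf jp\mathsf i.$$
Every $\pi$ has the *universal realisation*
$$U=(F_K\otimes_{\mathbb C^K}W\otimes T)\big/\big\langle p\mu^Kp'\otimes s+p\otimes\pi(p')s\big\rangle,$$
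with $\mathsf i(s)=1\otimes s$ and $\mathsf j(p\otimes s)=\pi(p)s$. It is finitely generated over $T$ because $\Pi_K$ is finite-dimensional.

If we frame $K$ with $w_k$ edges at each vertex $k$, then $\mathbb C[Z(w)]$ is the abelianisation of $e_\infty\Lambda e_\infty$. Realisations are then $\Lambda\otimes T$-modules whose component at $\infty$ is $T$.

For $u\in\mathbb N^K$, let $\nu_u^{-1}(0)$ be the scheme of solutions of $\nu=0$ on a graded vector space $U$ of dimension $u$. The next lemma is a scheme-theoretic form of the reduction in [9, Lemma 2.3]. For flat moment maps, see also [19].

**Lemma 3.1.** *The scheme $\nu_u^{-1}(0)/\!\!/\mathrm{GL}(u)$ is reduced. If $w-Cu\ge0$, there is a simple $\Lambda$-module of dimension $(1,u)$.*

*Proof.* Put $\mathsf p=1-q$ for the framed graph. By [8, Theorems 1.2 and 5.6], the scheme $\nu_u^{-1}(0)$ is reduced and contains a simple module provided that $\mathsf p(1,u)>\sum\mathsf p(\beta_t)$ for every decomposition of $(1,u)$ into at least two nonzero vectors $\beta_t\ge0$. For $0\ne s\in\mathbb N^K$ we have $\mathsf p(0,s)\le0$ and
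$$\mathsf p(1,u)-\mathsf p(1,u-s)=(w-Cu)\cdot s+q(s).$$
This settles the case $w-Cu\ge0$.

Otherwise choose $k$ with $(w-Cu)_k<0$. Let $E$ be the sum of $W_k$ and the spaces $U_{k'}$ at the neighbours of $k$, so that $\dim E<2u_k$. The relation at $k$ says that a composite $U_k\to E\to U_k$ vanishes, and these equations define a reduced scheme [12]. Its $\mathrm{GL}(U_k)$-invariants are generated by the entries of the opposite composite $X\in\operatorname{End}(E)$. The quotient is therefore the variety
$$\{X\mid X^2=0,\ \operatorname{rk}X\le u_k\}.$$
A square-zero $X$ has rank at most $\frac12\dim E<u_k$, so this variety is unchanged when $u_k$ is replaced by $u_k-1$. The relations at the other vertices involve only $X$ and the arrows away from $k$. Hence $u$ and $u-\alpha_k$ give isomorphic quotients, and we conclude by induction. ∎

### 3.2 The nilradical and the local models

For $c\in\bigoplus_ke_kF_Ke_k$, put $\tau_c=\operatorname{tr}\pi(c)$.

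**Proposition 3.2.** *The nilradical $\mathfrak n(w)$ of $\mathbb C[Z(w)]$ is generated by the $\tau_c$ with $c\in\mathcal C_K$.*

*Proof.* At a closed point with realisation $U$, we have $\tau_c=-\operatorname{tr}_U(c\mu^K)=0$ for $c\in\mathcal C_K$. So these functions are nilpotent. Let $\mathcal A$ be the quotient of $\mathbb C[Z(w)]$ by them. We must show that $\mathcal A$ is reduced.

Let $\mathcal P$ be the graded polynomial ring on the entries of all $\pi(p)$ and on symbols $t(\gamma)$, one for each nontrivial cycle $\gamma$ in $K$ up to rotation. Send $\pi(p)$ to $\mathsf jp\mathsf i$ and $t(\gamma)$ to $\operatorname{tr}_U\gamma$. This maps $\mathcal P$ onto the $\mathrm{GL}(u)$-invariant functions on the framed representation space [14, Theorem 1.3]. By the second fundamental theorem of invariant theory [18], the map is injective in degrees at most $N$ once all $u_k\ge N$.

By [7, Theorem 2.3], the ideal of $\nu_u^{-1}(0)/\!\!/\mathrm{GL}(u)$ is generated by the entries of (3.1) together with the functions
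$$\operatorname{tr}(c\nu)=t(c\mu^K)+\tau_c,\qquad c\in\textstyle\bigoplus_ke_kF_Ke_k.$$
For $c\in\mathcal C_K$ this function is $\tau_c$. As $c$ runs through a homogeneous basis of a complement to $\mathcal C_K$, the elements $t(c\mu^K)$ are linearly independent, so the remaining relations only eliminate variables. The quotient of $\mathcal P$ by all these relations is thus a polynomial ring over $\mathcal A$.

By Lemma 3.1, it follows that for every $N$ there is a homomorphism from $\mathcal A$ to a reduced ring that is injective in degrees at most $N$. Hence $\mathcal A$ is reduced. ∎

So far the embedding of $K$ in the McKay graph has played no role. We now use it to define
$$\mathfrak j(w)=(\tau_{\bar c}\mid c\in\mathcal C_\Gamma)\subseteq\mathfrak n(w),\qquad Y(w)=\operatorname{Spec}\big(\mathbb C[Z(w)]/\mathfrak j(w)\big).$$

## 4 Local structure of the Quot schemes

### 4.1 A slice theorem for cornered algebras

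In this subsection $G$ is any framed graph, and $K\subseteq G$ is a full subgraph that is a disjoint union of ADE diagrams. We allow $K=G$. Put $e=1-\sum_{k\in K}e_k\in F$.

Let $V$ be a $\Lambda$-module of dimension $(1,v)$ that is generated by $V_\infty=\mathbb C$ and has no nonzero submodule supported on $K$. Put
$$w_k=\#\{b\colon\infty\to k\}-(Cv)_k\quad(k\in K),\qquad d=2\sum_bv_{\operatorname{h}(b)}-2q(v).$$
For an Artinian local algebra $(T,\mathfrak m)$ with residue field $\mathbb C$, consider the $e\Lambda e\otimes T$-modules $N$ that are free over $T$, with $N_\infty=T$ and $N/\mathfrak mN\cong eV$. Let $D(T)$ be the set of their isomorphism classes. Throughout, morphisms of modules with component $T$ at $\infty$ are required to be the identity there.

**Proposition 4.1.** *We have $w\ge0$ and $d\ge0$, and $D$ is isomorphic to the formal completion of $Z(w)\times\mathbb A^d$ at the origin. Moreover, if $c\in\bigoplus_ie_iF_Ge_i$ and $z\in eFe$ satisfy $c\mu\equiv z$ in $F$, then the isomorphism identifies $\operatorname{tr}(z|N)$ with $\tau_{\bar c}$.*

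*Proof.* **Step 1: linear algebra.** Put $V^\star=V$, and let $V^k$ be the vertex simple module at $k\in K$. For $\alpha,\beta\in\{\star\}\cup K$, define blocks
$$\mathfrak g_{\alpha\beta}=\bigoplus_{i\in G}\operatorname{Hom}(V^\beta_i,V^\alpha_i),\qquad M_{\alpha\beta}=\bigoplus_a\operatorname{Hom}\big(V^\beta_{\operatorname{t}(a)},V^\alpha_{\operatorname{h}(a)}\big),$$
where $a$ runs through the arrows of the framed quiver. Let $\mathfrak g$ and $M$ be the sums of these blocks. Write $\mathfrak g=\mathfrak t\oplus\mathfrak g'$, where $\mathfrak t=\bigoplus_k\mathfrak g_{kk}$ and $\mathfrak g'$ is the sum of the blocks involving $\star$. The symplectic form $\Omega(\xi,\xi')=\sum\epsilon(a)\operatorname{tr}(\xi_a\xi'_{a^*})$ pairs $M_{\alpha\beta}$ with $M_{\beta\alpha}$.

Let $X\in M_{\star\star}$ be the module structure of $V$. Consider the complex
$$\mathfrak g\xrightarrow{\ d^0\ }M\xrightarrow{\ d^1\ }\mathfrak g,$$
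where $d^0=[-,X]$ and $d^1$ is the derivative of $\mu$ at $X$. The two maps are adjoint up to sign, and the hypotheses on $V$ give $\ker d^0=\mathfrak t$. Hence $E=\operatorname{im}d^0$ is isotropic, $\ker d^1=E^\perp$ and $\operatorname{im}d^1=\mathfrak g'$.

Choose an isotropic complement $L$ to $E^\perp$ compatible with the blocks, and put $H=(E\oplus L)^\perp$. Then
$$M=E\oplus H\oplus L,\qquad d^0\colon\mathfrak g'\xrightarrow{\sim}E,\qquad d^1\colon L\xrightarrow{\sim}\mathfrak g'.$$
We have $H_{kk'}=M_{kk'}$ for $k,k'\in K$. Counting dimensions gives $\dim H_{\star\star}=d$ and $\dim H_{\star k}=w_k$, so these numbers are nonnegative. Set $W_k=H_{\star k}$, and use $\Omega$ to identify $H_{k\star}$ with $W_k^*$.

**Step 2: normal forms.** Put $U_\star=T$, and let $U_k$ for $k\in K$ be finitely generated $T$-modules. A $T$-linear action of $F$ on $\bigoplus_\alpha V^\alpha\otimes U_\alpha$ has the form $X+\xi$, with
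$$\xi\in\bigoplus_{\alpha,\beta} M_{\alpha\beta}\otimes\operatorname{Hom}_T(U_\beta,U_\alpha).$$
Call $\xi$ *small* if its coefficients generate a nilpotent non-unital algebra $\mathcal J$ of endomorphisms of $\bigoplus U_\alpha$. This can be checked on $\bigoplus U_\alpha/\mathfrak mU_\alpha$.

If $\gamma$ has values in $\mathfrak g'$ and coefficients in $\mathcal J^n$, then conjugation by $1+\gamma$ changes $\xi$ by $d^0\gamma$ modulo $\mathcal J^{n+1}$. By induction on $n$, every small action is isomorphic to one in *normal form*, meaning that $\xi=h+\eta$ with $h$ valued in $H$ and $\eta$ valued in $L$.

For a normal form, $\mu(X+\xi)=d^1\eta+\mu(h+\eta)$. The vanishing of its $\mathfrak g'$-component determines $\eta$ uniquely, by iteration, as a universal noncommutative power series $\eta(h)$ in the coefficients of $h$.

The $\mathfrak g_{kk}$-component is obtained by pairing $\xi_{k\alpha}$ with $\xi_{\alpha k}$ under $\Omega$ and summing over $\alpha$. Since $L$ is orthogonal to $H\oplus L$, it does not involve $\eta$. Now $h$ consists of an element $h_{\star\star}\in\mathfrak m^{\oplus d}$, an action of $F_K$ on $U=\bigoplus_k U_k$, and maps $\mathsf i=(h_{k\star})$ and $\mathsf j=(h_{\star k})$. In these terms we have shown that
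$$\mu\big(X+h+\eta(h)\big)=\mu^K+\mathsf i\mathsf j=\nu.\tag{4.1}$$
So a small $\Lambda$-module in normal form consists of $h_{\star\star}$ and a small realisation of a point $\pi\in Z(w)(T)$. The entries of $\pi$ are nilpotent, hence lie in $\mathfrak m$.

We claim that two such modules $X+\xi$ and $X+\xi'$ have the same pair $(\pi,h_{\star\star})$ whenever there is a morphism $g$ between them. Write $g=g_0+g_1$, where $g_0=\mathrm{id}_{V\otimes T}\oplus\bigoplus_kg_k$ with $g_k\colon U_k\to U'_k$, and $g_1$ is valued in $\mathfrak g'$. Then
$$d^0g_1+(g_0\xi-\xi'g_0)+(g_1\xi-\xi'g_1)=0.$$
The middle term is valued in $H\oplus L$. Projecting to $E$ shows that the span $\mathcal K$ of the coefficients of $g_1$ satisfies $\mathcal K\subseteq\mathcal K\mathcal J+\mathcal J'\mathcal K$. By nilpotency, $g_1=0$. Hence $g_0h=h'g_0$, which proves the claim.

**Step 3: the isomorphism.** Let $(\pi,h_{\star\star})$ have entries in $\mathfrak m$. The universal realisation of $\pi$ reduces modulo $\mathfrak m$ to $\Pi_K\otimes_{\mathbb C^K}W$ with $\mathsf j=0$, so the resulting $h$ is small. Applying $e$ to the module $X+h+\eta(h)$ gives an element $\Psi(\pi,h_{\star\star})\in D(T)$. Its structure matrices are universal power series in the entries of $\pi$ and $h_{\star\star}$. Thus $\Psi$ is natural in $T$, and it may be computed from any small realisation.

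Given $N\in D(T)$, put $\mathcal V=\Lambda e\otimes_{e\Lambda e}N$. Since $\Pi_K$ is finite-dimensional, $\Lambda e$ is generated over $e\Lambda e$ by paths of bounded length. So $\mathcal V$ is finitely generated over $T$. There is a surjection $\mathcal V/\mathfrak m\mathcal V\to V$ whose kernel is a $\Pi_K$-module.

Identify $N$ with $eV\otimes T$ as a $T$-module. As $V$ has no submodule supported on $K$, finitely many paths embed each $V_k$ in a sum of copies of $eV$. Composing these paths with a linear retraction gives a $T$-linear map $\mathcal V_k\to V_k\otimes T$ lifting the surjection above. This map is onto by Nakayama's lemma, so it splits. Let $U_k$ be its kernel.

Modulo $\mathfrak m$, the sum $\bigoplus U_k$ is a submodule with quotient $V$, and the arrows act nilpotently on it. Hence $\mathcal V$ is small, and putting it in normal form shows that $N$ lies in the image of $\Psi$. Furthermore, $\mathcal V$ maps to every $\Lambda\otimes T$-module whose corner is $N$. The claim in Step 2 therefore shows that $\Psi$ is injective.

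**Step 4: traces.** Treat the coefficients of $h$ as the arrows of a quiver on $\{\star\}\cup K$, with completed path algebra $\mathcal F$. Then $X+h+\eta(h)$ represents $F$ by matrices over $\mathcal F$, and (4.1) holds identically.

Given a small module in normal form, define $\operatorname{ev}\colon\mathcal F\to T$ as follows. A cycle through $\star$ goes to the value on $U_\star=T$ of any rotation based at $\star$, and every other path goes to zero. This is well defined because $T$ is commutative and $h$ is small, and it kills commutators. Therefore
$$\operatorname{tr}(z|N)=\operatorname{ev}\operatorname{Tr}(z)=\operatorname{ev}\operatorname{Tr}(c\mu)=\operatorname{ev}\big((\bar c+c')\nu\big),$$
where $c'$ is a series of paths through $\star$. We have $\operatorname{ev}(c'\nu)=0$ because $\nu$ vanishes on $U$, and $\operatorname{ev}(\bar c\mu^K)=0$ by definition. What remains is $\operatorname{ev}(\bar c\,\mathsf i\mathsf j)=\tau_{\bar c}$. ∎

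### 4.2 Completed local rings

We return to the McKay graph, framed by one edge at $0$.

**Proposition 4.2.** *Theorem 1.1(2) holds. Moreover, if $w=w(v)$ with $v\in\mathcal S(n_I)$, then $\mathfrak j(w)$ is generated by the $\tau_{\overline{c(\varphi)}}$ with $\varphi\in R^\Gamma$.*

*Proof.* By [6, Proposition 4.2], $\operatorname{Quot}_I^{n_I}$ is the fine moduli space of $e(\Lambda/(b^*))e$-modules of dimension $(1,n_I)$ generated at $\infty$. Given $P$, let $V$ be the $\Lambda$-module associated with $R/J_P$, where $b$ picks out the class of $1$ and $b^*=0$. By maximality of $J_P$, it has no nonzero submodule supported on $K$. Proposition 4.1 applies and gives $v(P)\in\mathcal S(n_I)$.

The completion of the Quot scheme at $P$ is the subfunctor of $D$ on which $b^*\Lambda e$ acts as zero. Every $N\in D(T)$ is generated at $\infty$, so the condition is that $b^*pb=0$ for all $p\in e_0F_\Gamma e_0$. The elements $c(\varphi)e_0$ span $e_0Be_0$, and
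$$b^*p\mu^\Gamma p'b=-(b^*pb)(b^*p'b).$$
By induction on degree, it is equivalent to impose $b^*cb=0$ for all $c=c(\varphi)$, or for all $c\in\mathcal C_\Gamma$. For such $c$ we have $c\mu\equiv b^*cb$, so this function corresponds to $\tau_{\bar c}$. This gives the completed local ring. It also shows that the two sets of functions generate the same ideal after completion, and hence the same homogeneous ideal.

It remains to realise a given $v\in\mathcal S(n_I)$. Put $m=v_0-q(v)$ and $v'=v-m\delta$, so that $q(v')=v'_0$. By (B), $v'$ is the class of some $R/J'$. For $k\in K$ we have
$$q(v'-\alpha_k)-(v'-\alpha_k)_0=w(v)_k+1>0.$$
By (B) again, $R/J'$ does not contain the vertex simple module at $k$. So it has no nonzero submodule supported on $K$. Adding $m$ distinct free orbits outside its support preserves this property, and produces an ideal $J_P$ with $v(P)=v$. ∎

## 5 Classification of the reduced local models

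### 5.1 Two general criteria

Call $w\in\mathbb N^K$ *good* if $Y(w)$ is reduced, that is, if $\mathfrak j(w)=\mathfrak n(w)$. Otherwise call it *bad*.

**Lemma 5.1.** *Let $w$ be good and let $w'\in\mathbb N^K$. If $w'\le w$ or $w'\preceq w$, then $w'$ is good.*

*Proof.* If $w'\le w$, extension by zero gives a morphism $Z(w')\to Z(w)$ that pulls $\tau_c$ back to $\tau_c$. The claim follows from Proposition 3.2.

If $w'=w-Cu$, Lemma 3.1 provides a simple module of dimension $(1,u)$. Apply Proposition 4.1 to it, with $G=K$ framed by $w$. This identifies the completion of $Z(w)$ at a point with that of $Z(w')\times\mathbb A^d$ at the origin. For $c\in\mathcal C_K$ we have $c\mu\equiv\sum_bb^*cb$, so the functions $\tau_c$ on the two sides correspond. Hence $\mathfrak j(w')=\mathfrak n(w')$. ∎

Put $\Pi^w=\bigoplus_{w_k>0}e_k\Pi_Ke_k$. It receives graded maps from $\mathcal C_K$ and from $R^\Gamma$.

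**Lemma 5.2.**

1) *If $w$ is good, then $\mathcal C_K$ and $R^\Gamma$ have the same image in $\Pi^w$.*

2) *If $\omega_m$ is minuscule, then $\mathcal C_K\to e_m\Pi_Ke_m$ is surjective, and $\omega_m$ is good if and only if $R^\Gamma\to e_m\Pi_Ke_m$ is surjective.*

*Proof.* Taking the linear term of $\tau_c$ embeds $\Pi^w$ in the cotangent space of $Z(w)$ at $0$. The linear terms of $\mathfrak n(w)$ form the image of $\mathcal C_K$. By Lemma 2.1, those of $\mathfrak j(w)$ form the image of $R^\Gamma$. This proves (1).

For (2), every closed point of $Z(\omega_m)$ has a simple realisation, obtained by taking the composition factor that meets $\infty$. If its dimension is $(1,u)$, then $\omega_m-Cu\ge0$ by Proposition 4.1. Since $\omega_m$ is minuscule, $u=0$. So the origin is the only closed point, and $\mathfrak n(\omega_m)$ is the maximal ideal. The cotangent space is $e_m\Pi_Ke_m$, and both claims follow. ∎

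### 5.2 Admissible weights are good

**Lemma 5.3.** *Let $\Delta$ be a component of type $D$ containing a special vertex $m$. Then $\omega_m$ and $w=\omega_m+\omega_{m^*}$ are good.*

*Proof.* The vertex $m$ is a leaf of $\Delta$, so $\omega_m$ is minuscule. The map $R^\Gamma=e_mBe_m\to e_m\Pi_\Delta e_m$ is surjective, so $\omega_m$ is good.

To treat $w$, let $\Gamma'\subset\mathrm{SL}(2,\mathbb C)$ be the group of type $\Delta$, with vector of dimensions $\delta'$. The weight $w$ lies in the root lattice, say $w=C\gamma$. It therefore occurs for the pair $(\Gamma',\{0\})$, with $v=q(\gamma)\delta'-\gamma$. By Lemma 2.2 and Proposition 4.2 applied to $\Gamma'$, the ideal $\mathfrak n(w)$ is generated by the functions $\tau_\varphi:=\tau_{\overline{c(\varphi)}}$ with $\varphi\in R^{\Gamma'}$.

The vertices $m,m^*$ correspond to characters $\chi,\chi^{-1}$ of $\Gamma'$. Put $\mathbf W=\chi\oplus\chi^{-1}$. By the Morita equivalence in (A), a $T$-point of $Z(w)$ is a $\mathbb C\Gamma'$-bimodule map
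$$\pi\colon\mathbb C\langle x,y\rangle*\Gamma'\to\operatorname{End}(\mathbf W)\otimes T$$
that kills the ideal $(f_0)$ and satisfies $\pi(p[x,y]p')=-\pi(p)\pi(p')$. The factors $\delta'_i$ drop out because $\mathbf W$ is a sum of characters. In these terms $\tau_\varphi=\operatorname{tr}\pi(\tilde\varphi)$.

Let $\dagger$ be the anti-involution of the source that fixes $x,y$ and inverts group elements. On the target put $A^\dagger=\operatorname{tr}(A)\,\mathrm{id}-A$. This is an anti-involution, and it inverts group elements because $\det\mathbf W$ is trivial. Since $[x,y]^\dagger=-[x,y]$, the formula
$$(\iota\pi)(p)=-\pi(p^\dagger)^\dagger$$
defines a graded involution of $Z(w)$. Each $\tau_\varphi$ is odd under $\iota$, because $\tilde\varphi^\dagger=\tilde\varphi$.

A tangent vector $\pi$ at the origin factors through $R*\Gamma'$ and is determined by its values on $R$. For $\psi\in R$ we have
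$$(\iota\pi)(\psi)=\pi(\psi)-\operatorname{tr}\pi(\psi)\,\mathrm{id}.$$
So the odd cotangent vectors are the forms $\operatorname{tr}\pi(\psi)$, and by equivariance we may take $\psi\in R^{\Gamma'}$. We can therefore choose minimal homogeneous generators of $\mathbb C[Z(w)]$ that are each either even or of the form $\tau_\varphi$. Every odd function lies in the ideal of the odd generators, so these generate $\mathfrak n(w)$.

Let $\mathfrak m$ be the ideal of the origin. We have shown that taking linear terms identifies $\mathfrak n(w)/\mathfrak m\mathfrak n(w)$ with the image of $R^{\Gamma'}$ in $\Pi^w$. This image projects injectively to $e_m\Pi_\Delta e_m$, because $\dagger$ fixes $R^{\Gamma'}$ and $f_0$ and exchanges $f_m$ with $f_{m^*}$. Since $R^\Gamma$ surjects onto $e_m\Pi_\Delta e_m$, the ideal $\mathfrak j(w)$ surjects onto $\mathfrak n(w)/\mathfrak m\mathfrak n(w)$. The graded Nakayama lemma completes the proof. ∎

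**Proposition 5.4.** *Every admissible weight is good.*

*Proof.* The zero weight is good, and Lemma 2.2 handles unrestricted components. Let $\Delta$ be restricted.

If $w$ is the highest root of $\Delta$, then framing $\Delta$ by $w$ gives the extended diagram, and $\tau_1=\sum_b b^*b$ is the preprojective relation at $\infty$ up to sign. Hence $\mathbb C[Z(w)]/(\tau_1)\cong R^{\Gamma'}$, where $\Gamma'$ is the group of type $\Delta$. This ring is reduced and $\tau_1\in\mathfrak j(w)$, so $w$ is good.

The ends of $A_\ell$ give good weights by (C) and Lemma 5.2(2). This accounts for the first and last rows of the table.

The special vertices of $\Delta$ are $\ell-1$ and $\ell$ in the second row, and $1$ in the third. Each weight in these rows equals $\omega_m$, or is dominated by $\omega_m+\omega_{m^*}$, for a special vertex $m$. Lemmas 5.3 and 5.1 apply. ∎

### 5.3 Good weights are admissible

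**Proposition 5.5.** *Every good weight is admissible.*

*Proof.* Let $w\ne0$ be good. The idempotent of each component of $K$ lies in $\mathcal C_K$, whereas $R^\Gamma$ is one-dimensional in degree $0$. By Lemma 5.2(1), $w$ is supported on a single component $\Delta$. We may assume that $\Delta$ is restricted, so $\Gamma$ is not cyclic and $\Delta$ has at least two vertices.

We need one observation. Let $c\in\Pi_\Delta$ be central and homogeneous, with $ce_m\ne0$ and $ce_k=0$. Then $\Pi_\Delta ce_m$ is a shifted quotient of $\Pi_{\Delta\setminus k}e_m$, and it contains the socle of $\Pi_\Delta e_m$. By (C),
$$\deg c\ge h-h',\tag{5.1}$$
where $h'$ is the Coxeter number of the component of $\Delta\setminus k$ containing $m$.

We use Lemmas 5.1 and 5.2 throughout. The dominance relations quoted below are read off from the plates in [2].

*Case 1: $\Delta=A_\ell$.* There are no invariants of degree $2$, so $\omega_m$ is bad for $1<m<\ell$ by (2.1).

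For the weight $2\omega_1$, consider the $2\times2$ matrix $X=\pi(e_1)$. The only equation (3.1) of degree at most $4$ expresses $\pi$ of the $2$-cycle at vertex $1$ as $\pm X^2$. So in degrees at most $4$, the ring $\mathbb C[Z(2\omega_1)]$ is the polynomial ring on the entries of $X$. In these degrees $\mathfrak j(2\omega_1)$ is generated by $\operatorname{tr}X$, by Lemma 2.1(3). Thus $\det X\notin\mathfrak j(2\omega_1)$.

In a realisation of a closed point, the relations at $\ell,\ell-1,\dots,2$ show successively that all $2$-cycles of $\Delta$ act nilpotently. The relation at $1$ then makes $\mathsf i\mathsf j$, and hence $X=\mathsf j\mathsf i$, nilpotent. So $\det X\in\mathfrak n(2\omega_1)$, and $2\omega_1$ is bad. By symmetry so is $2\omega_\ell$. Therefore $w\le\omega_1+\omega_\ell$.

*Case 2: $\Delta=D_\ell$, with $\Gamma$ of type $D_r$.* Here $4\le\ell<r$. In degrees at most $2\ell-4$, the ring $R^\Gamma$ is spanned by the powers of one invariant $\varphi$ of degree $4$, which we now identify.

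The McKay graph is a chain with two leaves attached at each end. At a vertex $i$ of the chain, let $\sigma_i\in B$ be a $2$-cycle along the chain; it is unique up to sign. The elements $\sigma_i^2$ intertwine the arrows of the chain. At an end $i$, with arrows $a_1,a_2$ from the leaves, we have
$$\sigma_i=\pm a_1a_1^*\pm a_2a_2^*,\qquad a_1^*a_1=a_2^*a_2=0.$$
So $\sum\sigma_i^2$ becomes central after adding $\pm a_1^*a_2a_2^*a_1$ and $\pm a_2^*a_1a_1^*a_2$ at each pair of leaves. The component at a leaf $m$ spans the degree $4$ part of $e_mBe_m$, so this central element is a nonzero multiple of $\varphi$.

Vertex $1$ of $\Delta$ lies on the chain and has just one neighbour in $K$, so $\sigma_1=0$ in $\Pi_K$. Hence $\varphi e_1=0$ in $\Pi_K$, and $\omega_1$ is bad by (2.1).

Write $w=(\lambda_1,\dots,\lambda_\ell)$ in the usual orthonormal coordinates. Each of the following is now excluded:

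- the $\lambda_i$ are integers with odd sum, since then $w\succeq\omega_1$;
- the $\lambda_i$ are integers with even sum and $\lambda_1\ge2$, since then $w\succeq2\omega_1$;
- the $\lambda_i$ are half-odd integers and $\lambda_1\ge\frac32$, since then $w$ dominates $\omega_1+\omega_{\ell-1}$ or $\omega_1+\omega_\ell$.

The remaining weights form the second row of the table.

*Case 3: $\Delta=D_\ell$, with $\Gamma$ of type $E$.* There are no invariants of degree $4$, so $\omega_{\ell-1}$ and $\omega_\ell$ are bad by (2.1). By Lemma 5.2(2), some $c\in\mathcal C_\Delta$ of degree $4$ has $ce_\ell\ne0$ in $\Pi_\Delta$, and its image is central by Lemma 2.1(1). For $3\le k\le\ell-2$ we have $h-h'=2k>4$, so $ce_k\ne0$ by (5.1). Thus $\omega_k$ is bad for every $k\ge3$.

A nonzero dominant weight other than $\omega_1,\omega_2,2\omega_1$ dominates $\omega_{\ell-1}$, $\omega_\ell$, $(1,1,1,0,\dots,0)$, or a dominant weight of the form $(1,1,1,\pm1,0,\dots,0)$. Each of these involves some $\omega_k$ with $k\ge3$. Hence $w\in\{\omega_1,\omega_2,2\omega_1\}$.

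If $\Delta$ has no special vertex, then $\ell\le4,5,7$ for $\Gamma$ of type $E_6,E_7,E_8$ respectively. There is then no invariant of degree $2\ell-4$, so $\omega_1$ and $2\omega_1$ are bad. Only the highest root $\omega_2$ remains.

*Case 4: $\Delta=E_6$.* The group has type $E_7$ or $E_8$, so there is no invariant of degree $6$. Hence $\omega_1$ and $\omega_6$ are bad. Every nonzero dominant weight other than the highest root dominates $\omega_1$, $\omega_6$ or $\omega_1+\omega_6$, and is therefore bad.

*Case 5: $\Delta=E_7$.* The group has type $E_8$, so there is no invariant of degree $8$. Some $c\in\mathcal C_\Delta$ of degree $8$ has $ce_7\ne0$ in $\Pi_\Delta$. For $k=6$ we have $h-h'=16$, so $ce_6\ne0$ by (5.1). Hence $\omega_6$ and $\omega_7$ are bad. Every nonzero dominant weight other than the highest root dominates one of them. ∎

We can now deduce the statements of Section 1.

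*Proof of Theorem 1.1.* Part (2) is Proposition 4.2. The cone $Y(w)$ is reduced if and only if its completion at the origin is reduced, so (3) follows from Propositions 5.4 and 5.5.

For (1), let $z\in B_I\cap[B,B]$. Its trace at $P$ equals its trace on the $B$-module corresponding to $R/J_P$, which is zero. So these traces are nilpotent. Conversely, for $c\in\mathcal C_K$ put
$$z_c=\sum_a\epsilon(a)a^*ca,$$
summed over the arrows from $I$ to $K$. Then $z_c\equiv c\mu^\Gamma$, so the class of $z_c$ lies in $B_I\cap[B,B]$. Also $c\mu\equiv z_c+b^*cb$, and $b^*cb$ vanishes on the Quot scheme. By Proposition 4.1, the trace of $z_c$ becomes $\tau_c$ in each completed local ring. These functions generate the nilradical there by Proposition 3.2.

The final assertions follow from (2) and (3), because the underlying reduced scheme is an irreducible quiver variety by [6, Theorem 1.1] and [1, Theorem 1.4]. ∎

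*Proof of Corollary 1.2.* The three listed cases say that $K$ is empty, or connected and unrestricted. Every weight is then admissible. Suppose that none of them holds. It suffices to prove the last assertion, since that provides non-reduced examples.

Write $v=n\delta-\gamma$ with $\gamma\in\mathbb Z^K$. Let $\omega$ be the fundamental weight at the McKay vertex $0$ if $0\in K$, and put $\omega=0$ otherwise. Normalise roots to have squared length $2$. The weights $w(v)$ for $v\in\mathcal S(n\delta_I)$ are then the dominant weights $w=\omega+C\gamma$ with
$$\tfrac12\big(|w|^2-|\omega|^2\big)=\gamma_0+q(\gamma)\le n.$$

Suppose first that $0\in I$. For $n=1$, only zero and the highest roots of the components occur, and these are admissible. If $K$ is disconnected, the sum of two highest roots is inadmissible and has $|w|^2=4$. If $K$ is connected and not of type $A_2$, an inadmissible weight with $|w|^2=4$ is given in Cases 1–5 by, respectively,
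$$\omega_2+\omega_{\ell-1},\qquad2\omega_1,\qquad(1,1,1,1,0,\dots,0),\qquad\omega_1+\omega_6,\qquad\omega_6.$$
For $K=A_2$, the shortest inadmissible weights in the root lattice are $3\omega_1$ and $3\omega_2$, with $|w|^2=6$.

Now suppose that $0\in K$. If $K$ is disconnected, let $\gamma$ be the highest root of a component not containing $0$. Then $w$ meets two components. If $K$ is connected, it has type $A$ or $D$ and has $0$ as a leaf; let $\gamma$ be the highest root of $K\setminus\{0\}$. Then $w$ is dominant, not minuscule and not in the root lattice, so it does not appear in the table. In both cases $w$ is inadmissible and $\gamma_0+q(\gamma)=1$. Hence $\operatorname{Quot}_I^{n\delta_I}$ is non-reduced for every $n\ge1$. ∎
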